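\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm,times,fullpage}
\usepackage{hyperref}

\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\TC}{\mathrm{TC}^{(d)}}
\newcommand{\bigO}{\mathcal{O}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{\textbf{A Short Proof of the Stretched Exponential for $d$-combining Tree-Child Networks}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chang, Fuchs, Liu, Wallner and Yu determined the number of $d$-combining tree-child networks with $n$ leaves up to a constant factor, for every $d\geq 2$. Their formula contains a stretched exponential, and their proof relies on computer algebra. We give a short and self-contained proof which can be checked by hand. After a rescaling, the networks are counted by a simple random walk with killing on the half-line. An induction shows that the profile of this walk is linear near the boundary, up to a factor of two. Summing the profile against one Airy test function then gives the upper and the lower bound at the same time. As a by-product, we recover the limit laws for the number of reticulation nodes.
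\end{abstract}

\section{Introduction and Results}

Phylogenetic networks describe evolutionary histories in which lineages merge as well as split. Among them, tree-child networks have received particular attention from enumerators. For networks in which each merger involves two lineages, McDiarmid, Semple and Welsh~\cite{McSeWe} found the superexponential growth, and Fuchs, Yu and Zhang~\cite{FuYuZh} found the count up to a constant factor. Chang, Fuchs, Liu, Wallner and Yu~\cite{ChFuLiWaYu} extended the latter result to mergers of $d$ lineages. The aim of this paper is a simpler proof of their theorem.

We begin with the definitions. Throughout, $d\geq 2$ is a fixed integer, and implied constants may depend on $d$.

\begin{df}[$d$-combining network]
A $d$-combining network with $n$ leaves is a finite, simple, directed acyclic graph whose nodes have the following pairs of in-degree and out-degree: $(0,1)$ for a single root, $(1,0)$ for $n$ leaves, $(1,2)$ for the tree nodes, and $(d,1)$ for the reticulation nodes. The leaves carry the distinct labels $1,\ldots,n$.
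\end{df}

\begin{df}[Tree-child network]
Such a network is tree-child if each node other than a leaf has a tree node or a leaf among its children.
\end{df}

Networks are counted up to isomorphisms which preserve the labels. Let $\TC_n$ be the number of tree-child networks with $n$ leaves, and let $\TC_{n,k}$ be the number of those with $k$ reticulation nodes. Let $a_1=-2.338\ldots$ be the largest zero of the Airy function $\Ai$. The main result is \cite[Theorem~1.8]{ChFuLiWaYu}.

\begin{thm}\label{main}
For every $d\geq 2$, as $n\to\infty$,
\[
\TC_n=\Theta\left(\TC_{n,n-1}\right)=\Theta\left((n!)^d\,\gamma(d)^n\,e^{3a_1\beta(d)n^{1/3}}\,n^{\alpha(d)}\right),
\]
where
\[
\alpha(d)=-\frac{d(3d-1)}{2(d+1)},\qquad \beta(d)=\left(\frac{d-1}{d+1}\right)^{2/3},\qquad \gamma(d)=4\frac{(d+1)^{d-1}}{(d-1)!}.
\]
\end{thm}

The proofs in \cite{ChFuLiWaYu,FuYuZh} follow the method of Elvey Price, Fang and Wallner~\cite{ElFaWa}. One constructs a subsolution and a supersolution of a recurrence and verifies both pointwise, using symbolic expansions in several ranges of the variables. The supersolution is valid only in a truncated domain, so a further computer-assisted estimate for lattice paths is needed to remove the truncation.

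For $d=2$, much more precise results have been obtained recently. Pons Viver~\cite{Po} found the leading constant and three correction terms from the law of the Brownian excursion area and a contour integral with a cubic saddle point. Maci\'a and Stufler~\cite{MaSt} found a full expansion by comparing products of matrices with an Airy semigroup. Both papers concern binary networks.

The proof below treats all $d$ at once and has three steps.
\begin{itemize}
\item[(i)] Dividing the number of encoding words by the factorial of their length leads to the recurrence
\[
f_m(h)=\frac{f_{m-1}(h-1)+f_{m-1}(h+1)}{2(1+\varepsilon_mh)},\qquad f_m(0)=0,
\]
where $\varepsilon_m$ is of order $1/m$ (Lemma~\ref{walk}).
\item[(ii)] An induction on $m$ shows that, on the support of $f_m$, the ratio $f_m(h)/h$ decreases in $h$ and loses at most half of its value up to $h=m^{1/3}/18$ (Corollary~\ref{linear}).
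\item[(iii)] We sum $f_m$ against a rescaled Airy function. By (ii), this sum is comparable both to the boundary value which we want and to the sum which controls the Taylor error. It therefore satisfies a first-order recurrence with summable relative errors (Proposition~\ref{growth}).
\end{itemize}
The sign of the Taylor error plays no role, and nothing is truncated. We use only Taylor's and Stirling's formulas and the basic properties of $\Ai$ listed in Section~\ref{sec-growth}.

The recurrence for the words also gives a short proof of the limit laws in \cite[Theorem~1.9 and Corollary~1.11]{ChFuLiWaYu}. The original proof for $d=2$ required a second Airy analysis.

\begin{thm}\label{limit}
Let $T_n^{(d)}$ count the reticulation nodes in a uniformly random $d$-combining tree-child network with $n$ leaves.
\begin{itemize}
\item[(i)] If $d=2$, then $n-1-T_n^{(d)}$ converges in distribution to $\operatorname{Poisson}(1/2)$, and $\TC_n\sim\sqrt{e}\,\TC_{n,n-1}$.
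\item[(ii)] If $d\geq 3$, then $\mathbb{P}(T_n^{(d)}=n-1)\to 1$, that is, $\TC_n\sim\TC_{n,n-1}$.
\end{itemize}
\end{thm}

\begin{rem}
Several ingredients come from earlier work. The encoding by words is that of \cite{ChFuLiWaYu,FuYuZh} in different notation, and we reprove it. An Airy function with a quadratic correction is the ansatz of \cite{ElFaWa}, which we use here as a test function. The monotonicity in (ii) has a counterpart for paths with a fixed endpoint in \cite[Section~4.2]{ElFaWa}. The reverse inequality in (ii) is a discrete gradient estimate in the spirit of Li and Yau~\cite{LiYa}. Testing a parabolic equation against a principal eigenfunction is classical; see, e.g., \cite{Kap}. What we believe to be new is the gradient estimate for this recurrence (Lemma~\ref{gradient}) and the way it reduces Theorem~\ref{main} to the growth of a single sum.
\end{rem}

The paper is organized as follows. Section~\ref{sec-words} contains the encoding and the first equality of Theorem~\ref{main}. In Section~\ref{sec-asymp}, we carry out the three steps above. Theorem~\ref{limit} is proved in Section~\ref{sec-limit}, which is not needed for Theorem~\ref{main}. We close with some questions in Section~\ref{sec-con}.

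\section{Encoding Networks by Words}\label{sec-words}

In this section, we reduce the counting problem to a recurrence for the following words.

\begin{df}\label{def-words}
For $0\leq j\leq i$ and $0\leq r\leq i$, let $c_r(i,j)$ be the number of words in the letters $1,\ldots,i$ and the separators $\bar{1},\ldots,\bar{\jmath}$ such that
\begin{itemize}
\item[(a)] exactly $r$ letters occur once, and the other letters occur $d$ times each;
\item[(b)] the last occurrences of $1,\ldots,i$ appear in this order;
\item[(c)] the separators occur once each and in increasing order, and $\bar{\ell}$ comes after all copies of $\ell$.
\end{itemize}
In particular, $c_0(0,0)=1$. For all other indices, set $c_r(i,j)=0$.
\end{df}

\begin{pro}\label{encoding}
A tree-child network with $n+1$ leaves has at most $n$ reticulation nodes, and
\[
\TC_{n+1,n-r}=\frac{(n+1)!}{2^r}\,c_r(n,n),\qquad (0\leq r\leq n).
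\]
\end{pro}

\begin{proof}
Consider a tree-child network with $n+1$ leaves, $k$ reticulation nodes and $t$ tree nodes. Counting the edges by their tails and by their heads gives $1+2t+k=t+dk+n+1$, so $t=n+(d-1)k$. The parents of the reticulation nodes are $dk$ distinct tree nodes. Hence exactly $r:=n-k$ tree nodes have no reticulation child, and in particular $k\leq n$. Mark one outgoing edge at each of these $r$ nodes. Every node is reached from some leaf by repeatedly passing to a unique parent, so the network has no non-trivial automorphism. Thus, there are $2^r\,\TC_{n+1,n-r}$ marked networks.

\smallskip
\emph{From marked networks to lists.} Cut the marked edges and the edges which enter reticulation nodes. Every non-leaf node keeps exactly one outgoing edge, and every node keeps at most one incoming edge. The network thus falls into $n+1$ paths, which we name by the labels of their leaves. Each tree node is the tail of one cut edge, and each cut edge enters the first node of a path. Let $W_v$ list the paths entered by the cut edges which leave the path $v$, from top to bottom. These lists have two properties:
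\begin{itemize}
\item[(1)] in all lists together, one label does not occur, $r$ labels occur once, and $n-r$ labels occur $d$ times;
\item[(2)] the directed graph with an arc $v\to w$ for each entry $w$ of $W_v$ is acyclic.
\end{itemize}
Conversely, lists with these properties come from exactly one marked network. Its path $v$ consists of one tree node for each entry of $W_v$, followed by the leaf $v$. This path is preceded by the root if $v$ does not occur, and by a reticulation node if $v$ occurs $d$ times. Each tree node is joined to the first node of the path named by its entry, and this edge is marked if the entry occurs only once. By (2), the graph is simple and acyclic. It is tree-child because the successor of a node on its own path is never a reticulation node.

\smallskip
\emph{From lists to words.} We order the labels by a topological sort, as in \cite{Kah}. Let $v_0$ be the label which does not occur. Given $v_0,\ldots,v_{i-1}$, call a remaining label \emph{ready} if all its occurrences lie in the concatenation $W_{v_0}\cdots W_{v_{i-1}}$. By (2), some label is ready. Let $v_i$ be the ready label whose last occurrence is leftmost. Finally, rename $v_i$ as $i$ and form the word
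\[
W_0\;\bar{1}\;W_1\;\bar{2}\;\cdots\;\bar{n}\;W_n.
\]
It satisfies (a) by (1), (b) by the choice of the $v_i$, and (c) because $v_i$ was ready.

Conversely, split any word counted by $c_r(n,n)$ at its separators into $W_0,\ldots,W_n$. By (c), all copies of $i$ lie in $W_0\cdots W_{i-1}$, so (2) holds. By (b), the sorting rule then selects $0,1,\ldots,n$ in this order. Hence, marked networks correspond bijectively to pairs of an ordering $(v_0,\ldots,v_n)$ of the labels and a word. This proves the claim.
\end{proof}

A word counted by $c_r(i,j)$ has length $di+j-(d-1)r$ and ends with $\bar{\jmath}$ or with $i$. In the first case, delete $\bar{\jmath}$. In the second case, delete all copies of $i$; if there are $d$ of them, the first $d-1$ may occupy any of the earlier positions. Thus, for $i\geq 1$ and $0\leq j,r\leq i$,
\begin{equation}\label{rec-c}
c_r(i,j)=c_r(i,j-1)+B_r\,c_r(i-1,j)+c_{r-1}(i-1,j),
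\end{equation}
where
\[
B_r=B_r(i,j):=\binom{di+j-1-(d-1)r}{d-1}\quad\text{for }r<i,\qquad B_i:=0.
\]
For example, $c_0(2,2)=7$ for $d=2$ and $c_0(2,2)=25$ for $d=3$. This gives the values $\mathrm{TC}^{(2)}_{3,2}=42$ and $\mathrm{TC}^{(3)}_{3,2}=150$ listed in \cite{ChFuLiWaYu}.

\begin{lmm}\label{defect}
We have $r!\,c_r(i,j)\leq c_0(i,j)$. Consequently,
\[
\TC_{n,n-1}\leq\TC_n\leq\sqrt{e}\,\TC_{n,n-1}.
\]
\end{lmm}

\begin{proof}
The integers $B_0,B_1,\ldots,B_i$ are strictly decreasing, so $B_r+r\leq B_0$. By \eqref{rec-c} and induction on $i+j$,
\[
r!\,c_r(i,j)\leq c_0(i,j-1)+(B_r+r)\,c_0(i-1,j)\leq c_0(i,j).
\]
Proposition~\ref{encoding} now gives $\TC_{n,n-1-r}\leq\TC_{n,n-1}/(2^rr!)$, and we sum over $r$.
\end{proof}

\section{Asymptotic Counting}\label{sec-asymp}

It remains to estimate $\TC_{n,n-1}=n!\,c_0(n-1,n-1)$.

\subsection{A Random Walk with Killing}

Set
\[
\theta:=\frac{d-1}{d+1},\qquad \varepsilon_m:=\frac{\theta}{m-\theta}\quad(m\geq 1).
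\]
For $0\leq j\leq i$, put $m=i+j$ and $h=i-j+1$, and define
\begin{equation}\label{def-f}
f_m(h):=\frac{((d-1)!)^i\,c_0(i,j)}{(di+j)!}\,\prod_{\ell=1}^{m}\frac{(d+1)(\ell-\theta)}{4}.
\end{equation}
Let $f_m(h)=0$ for all other pairs. Thus, $f_m(h)$ is positive if $1\leq h\leq m+1$ and $m+h$ is odd, and it vanishes otherwise.

\begin{lmm}\label{walk}
For $m,h\geq 1$,
\begin{equation}\label{rec-f}
f_m(h)=\frac{f_{m-1}(h-1)+f_{m-1}(h+1)}{2(1+\varepsilon_mh)}.
\end{equation}
\end{lmm}

\begin{proof}
Let $g(i,j)$ be the first fraction in \eqref{def-f}. For $r=0$, the recurrence \eqref{rec-c} becomes
\[
(di+j)\,g(i,j)=g(i-1,j)+g(i,j-1).
\]
Now use $di+j=\frac{d+1}{2}(m-\theta)(1+\varepsilon_mh)$. Outside the support of $f_m$, both sides of \eqref{rec-f} vanish.
\end{proof}

\subsection{Shape of the Profile}

The next lemma compares the slope of $f_m$ with that of the linear function $h\mapsto h$. For $m,h\geq 1$, write
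\[
s_m(h):=f_m(h+1)+f_m(h-1),\qquad \sigma_m:=3m^{-1/3},\qquad y_m(h):=\sigma_m+\sigma_m^2h.
\]

\begin{lmm}\label{gradient}
For all $m,h\geq 1$,
\begin{equation}\label{grad}
\left(\frac1h-y_m(h)\right)s_m(h)\;\leq\; f_m(h+1)-f_m(h-1)\;\leq\;\frac1h\,s_m(h).
\end{equation}
\end{lmm}

\begin{proof}
Put $t_m(h):=1/h-y_m(h)$. Both bounds hold for $h=1$, because $f_m(0)=0$. The lower bound is trivial whenever $t_m(h)\leq-1$. This settles $m=1$, since $t_1(h)<-1$ and $f_1$ is supported at $2$.

Assume now that \eqref{grad} holds for $m$ and all $h\geq 1$. Fix $h\geq 2$ and write $s_\pm:=s_m(h\pm1)$. By \eqref{rec-f},
\begin{equation}\label{spm}
s_\pm=2\bigl(1+\varepsilon_{m+1}(h\pm 1)\bigr)f_{m+1}(h\pm1).
\end{equation}
Moreover,
\begin{equation}\label{middle}
2f_m(h)=s_-+\bigl(f_m(h)-f_m(h-2)\bigr)=s_+-\bigl(f_m(h+2)-f_m(h)\bigr).
\end{equation}

\emph{Upper bound.} Inserting the upper bounds at $h\pm1$ into \eqref{middle} gives
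\[
\frac{h}{h+1}\,s_+\leq 2f_m(h)\leq\frac{h}{h-1}\,s_-.
\]
By \eqref{spm}, it follows that $(h-1)f_{m+1}(h+1)\leq(h+1)f_{m+1}(h-1)$. This is the upper bound for $m+1$.

\emph{Lower bound.} We may assume that $t_{m+1}(h)>-1$, so that $y_{m+1}(h)<3/2$. Write $\sigma=\sigma_m$ and $y=y_m(h)$. Since $y\leq(1+1/m)\,y_{m+1}(h)$, we have
\begin{equation}\label{small}
2\sigma^2\leq y<3\qquad\text{and}\qquad t_{m+1}(h)\leq t_m(h)+\frac2m.
\end{equation}
Inserting the lower bounds at $h\pm1$ into \eqref{middle} gives
\[
\bigl(1+t_m(h-1)\bigr)s_-\leq\bigl(1-t_m(h+1)\bigr)s_+.
\]
The two coefficients equal $Q+P$ and $Q-P$, respectively, where
\[
P:=\frac{h}{h^2-1}-y,\qquad Q:=\frac{h^2}{h^2-1}+\sigma^2.
\]
Hence, with $\tau:=P/Q<1$,
\begin{equation}\label{tau}
s_+-s_-\geq\tau\,(s_++s_-).
\end{equation}
The point of the proof is that $\tau$ exceeds $t_m(h)$ by a definite amount. Indeed,
\[
P-Q\,t_m(h)=\frac{y}{h^2-1}-\frac{\sigma^2}{h}+\sigma^2y\;\geq\;\frac{\sigma}{h^2}+\sigma^4h\;\geq\;\sigma^3=\frac{27}{m},
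\]
where the second inequality follows by considering $h\leq1/\sigma$ and $h>1/\sigma$ separately. By \eqref{small}, we have $Q<3$, and so
\[
\tau\geq t_m(h)+\frac9m\geq t_{m+1}(h)+\frac7m.
\]
In particular, $|\tau|<1$.

Finally, let $D:=f_{m+1}(h+1)-f_{m+1}(h-1)$ and $S:=s_{m+1}(h)$, so that $|D|\leq S$. By \eqref{spm}, the inequality \eqref{tau} reads
\[
D+\eta S\geq\tau\,(S+\eta D),\qquad\text{where}\quad 0<\eta:=\frac{\varepsilon_{m+1}}{1+\varepsilon_{m+1}h}\leq\frac1m.
\]
Thus, $D\geq(\tau-2\eta)S\geq t_{m+1}(h)\,S$, which is the lower bound for $m+1$.
\end{proof}

Let $\rho_m:=f_m(1)$ for even $m$ and $\rho_m:=f_m(2)/2$ for odd $m$. This is the first non-zero value of $f_m(h)/h$.

\begin{cor}\label{linear}
For all $m,h\geq 1$, we have $f_m(h)\leq\rho_mh$. If $m+h$ is odd and $h\leq m^{1/3}/18$, then also $f_m(h)\geq\rho_mh/2$.
\end{cor}

\begin{proof}
For $h\geq 2$, the inequalities \eqref{grad} can be rewritten as
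\[
0\leq\frac{f_m(h-1)}{h-1}-\frac{f_m(h+1)}{h+1}\leq\frac{h\,y_m(h)\,s_m(h)}{h^2-1}.
\]
The left inequality gives the first claim, and hence $s_m(h)\leq2h\rho_m$. For $h\leq1/\sigma_m$, we have $y_m(h)\leq 2\sigma_m$, so the right-hand side is at most $6\sigma_m\rho_m$. Now let $m+h$ be odd and $h\leq1/(6\sigma_m)=m^{1/3}/18$. Adding at most $h/2$ of these differences yields $f_m(h)/h\geq(1-3\sigma_mh)\rho_m\geq\rho_m/2$.
\end{proof}

\subsection{Growth of the Profile}\label{sec-growth}

Let $F(x):=\Ai(a_1+x)$. We need the following standard facts; see \cite[Chapter~9]{Ol}:
\[
F''(x)=(x+a_1)F(x),\qquad F(0)=0,\qquad F'(0)>0,\qquad F(x)>0\quad(x>0),
\]
and $F$ and each of its derivatives decay faster than any exponential as $x\to+\infty$. Define
\[
\delta_m:=\left(\frac{2\theta}{m}\right)^{1/3},\qquad G(x):=\frac{x^2F(x)}{12\theta},\qquad \varphi_m(h):=F(\delta_mh)+\delta_mG(\delta_mh).
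\]
Then $\varphi_m(0)=0$, and $\varphi_m(h)>0$ for $h\geq1$. The term $G$ compensates for the change of the scale $\delta_m$ from one step to the next.

\begin{lmm}\label{taylor}
Let $\lambda_m:=1+\frac{a_1}{2}\delta_m^2+\frac{1}{6m}$. As $m\to\infty$, uniformly in $h\geq1$,
\[
\frac{\varphi_{m+1}(h-1)+\varphi_{m+1}(h+1)}{2}=\lambda_m(1+\varepsilon_mh)\,\varphi_m(h)+\bigO\left(\delta_m^4e^{-\delta_mh}\right).
\]
\end{lmm}

\begin{proof}
Write $\delta=\delta_m$ and $x=\delta h$. Note that
\[
\frac{\delta^3}{2}=\frac{\theta}{m},\qquad \delta_{m+1}=\delta\left(1-\frac{1}{3m}+\bigO(\delta^6)\right),\qquad \varepsilon_mh=\frac{\delta^2x}{2}\left(1+\bigO(\delta^3)\right).
\]
For $H\in\{F,G\}$, Taylor's formula gives
\[
\frac{H(\delta_{m+1}(h-1))+H(\delta_{m+1}(h+1))}{2}=H(x)+\frac{\delta^2}{2}H''(x)-\frac{x}{3m}H'(x)+\bigO(\delta^4e^{-x}).
\]
The error is uniform because all intermediate points are at least $x/2-\delta$, so the decay of the derivatives of $H$ absorbs any power of $x$. Therefore, up to $\bigO(\delta^4e^{-x})$, the left-hand side of the claim equals
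\[
F+\delta G+\frac{\delta^2}{2}\left(F''+\delta G''\right)-\frac{x}{3m}F',
\]
evaluated at $x$. Now substitute
\[
F''=(x+a_1)F\qquad\text{and}\qquad G''=(x+a_1)G+\frac{2xF'+F}{6\theta}.
\]
The terms with $F'$ cancel, and what remains is
\[
\left(1+\frac{\delta^2}{2}(x+a_1)\right)(F+\delta G)+\frac{F}{6m}.
\]
This equals $\lambda_m(1+\varepsilon_mh)(F+\delta G)$, again up to $\bigO(\delta^4e^{-x})$.
\end{proof}

We can now determine the order of $\rho_m$.

\begin{pro}\label{growth}
As $m\to\infty$,
\[
\rho_m=\Theta\left(m^{-1/2}\exp\left(\tfrac32a_1(2\theta)^{2/3}m^{1/3}\right)\right).
\]
\end{pro}

\begin{proof}
Consider the positive numbers
\[
A_m:=\sum_{h\geq1}(1+\varepsilon_mh)\,f_m(h)\,\varphi_m(h).
\]
By the first part of Corollary~\ref{linear},
\begin{equation}\label{exp-sum}
\sum_{h\geq1}f_m(h)e^{-\delta_mh}\leq\rho_m\sum_{h\geq1}he^{-\delta_mh}=\bigO(\rho_m\delta_m^{-2}).
\end{equation}
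Since $(1+\varepsilon_mh)\varphi_m(h)=\bigO(e^{-\delta_mh})$, the same bound holds for $A_m$. On the other hand, there is a constant $\kappa>0$ with $F(x)\geq\kappa x$ on $[0,1]$. So, by the second part of Corollary~\ref{linear},
\[
A_m\geq\frac{\kappa}{2}\,\rho_m\delta_m\sum_{\substack{1\leq h\leq m^{1/3}/18\\ m+h\text{ odd}}}h^2.
\]
The last sum is of order $m$, that is, of order $\delta_m^{-3}$. Thus,
\begin{equation}\label{A-rho}
A_m=\Theta(\rho_m\delta_m^{-2}).
\end{equation}

Next, we use \eqref{rec-f} and shift the index of summation. There are no boundary terms, as $f_m(0)=\varphi_{m+1}(0)=0$. We obtain
\[
A_{m+1}=\sum_{h\geq1}f_m(h)\,\frac{\varphi_{m+1}(h-1)+\varphi_{m+1}(h+1)}{2}.
\]
By Lemma~\ref{taylor}, this is $\lambda_mA_m$ plus an error which is at most a constant times $\delta_m^4$ times the sum in \eqref{exp-sum}. By \eqref{A-rho}, the error is $\bigO(\delta_m^4A_m)$. Consequently,
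\[
\log\frac{A_{m+1}}{A_m}=\frac{a_1(2\theta)^{2/3}}{2m^{2/3}}+\frac{1}{6m}+\bigO(m^{-4/3}).
\]
The error terms are summable, so
\[
\log A_m=\tfrac32a_1(2\theta)^{2/3}m^{1/3}+\tfrac16\log m+\bigO(1).
\]
The claim follows from \eqref{A-rho}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The first equality is Lemma~\ref{defect}. For the second, Proposition~\ref{growth} gives
\[
f_{2n}(1)=\rho_{2n}=\Theta\left(n^{-1/2}e^{3a_1\beta(d)n^{1/3}}\right),
\]
and by \eqref{def-f},
\[
c_0(n,n)=\frac{((d+1)n)!}{((d-1)!)^n}\left(\frac{4}{d+1}\right)^{2n}\frac{f_{2n}(1)}{\prod_{\ell=1}^{2n}(\ell-\theta)}.
\]
By Stirling's formula,
\[
((d+1)n)!=\Theta\left((d+1)^{(d+1)n}(n!)^{d+1}n^{-d/2}\right),\qquad\prod_{\ell=1}^{2n}(\ell-\theta)=\Theta\left(4^n(n!)^2n^{-1/2-\theta}\right).
\]
Hence,
\[
c_0(n,n)=\Theta\left((n!)^{d-1}\gamma(d)^ne^{3a_1\beta(d)n^{1/3}}n^{\theta-d/2}\right).
\]
Replacing $n$ by $n-1$ changes this by a factor of order $n^{1-d}$. Since $\TC_{n,n-1}=n!\,c_0(n-1,n-1)$ and $\theta-d/2+1-d=\alpha(d)$, the theorem follows.
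\end{proof}

\section{Number of Reticulation Nodes}\label{sec-limit}

In this section, we prove Theorem~\ref{limit}, using only Section~\ref{sec-words}. For $0\leq j\leq i$, let
\[
V_r(i,j):=\frac{r!\,c_r(i,j)}{c_0(i,j)},
\]
which lies in $[0,1]$ by Lemma~\ref{defect}.

\begin{lmm}\label{ratio}
Fix $r\geq1$. As $i\to\infty$, uniformly in $j$, the ratio $V_r(i,j)$ tends to $1$ if $d=2$ and to $0$ if $d\geq3$.
\end{lmm}

\begin{proof}
Let $i>r$. Iterating \eqref{rec-c} in $j$ shows that $V_r(i,j)$ is a weighted average, over $0\leq\ell\leq\min(j,i-1)$ and with weights $B_0\,c_0(i-1,\ell)/c_0(i,j)$, of the numbers
\[
\frac{B_r}{B_0}\,V_r(i-1,\ell)+\frac{r}{B_0}\,V_{r-1}(i-1,\ell).
\]
Here, $B_0$ and $B_r$ are evaluated at $(i,\ell)$.

If $d=2$, then $B_r=B_0-r$ and $i\leq B_0\leq3i$. Hence $E_r(i):=\max_j(1-V_r(i,j))$ satisfies $E_0(i)=0$ and
\[
E_r(i)\leq\left(1-\frac{1}{3i}\right)E_r(i-1)+\frac ri\,E_{r-1}(i-1).
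\]
If $d\geq3$, then $B_r/B_0\leq1-(d-1)/(di+\ell-1)$ and $B_0\geq\binom{di-1}{d-1}\geq i^2$. Hence $E_r(i):=\max_jV_r(i,j)$ satisfies
\[
E_r(i)\leq\left(1-\frac{1}{(d+1)i}\right)E_r(i-1)+\frac{r}{i^2}.
\]
In both cases the last term is $o(1/i)$, where for $d=2$ we use induction on $r$. So, for any $\xi>0$ and all large $i$, the positive part of $E_r(i)-\xi$ shrinks at step $i$ at least by the factor $1-1/((d+1)i)$. The product of these factors tends to zero, and therefore $E_r(i)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{limit}]
By Proposition~\ref{encoding},
\[
\frac{\TC_{n,n-1-r}}{\TC_{n,n-1}}=\frac{V_r(n-1,n-1)}{2^rr!}\leq\frac{1}{2^rr!}.
\]
Lemma~\ref{ratio} and dominated convergence show that $\TC_n/\TC_{n,n-1}$ tends to $\sqrt e$ for $d=2$ and to $1$ for $d\geq3$. For $d=2$, it follows that $\mathbb{P}(n-1-T_n^{(2)}=r)\to e^{-1/2}/(2^rr!)$ for each $r\geq0$.
\end{proof}

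\section{Conclusion and Open Questions}\label{sec-con}

We have derived the order of magnitude of $\TC_n$ from two estimates: a bound on the slope of the profile and one Taylor expansion. The arguments for \eqref{rec-f} use nothing about $d$ except that $0<\theta<1$.

Our proof does not give a leading constant, which for $d=2$ is known from \cite{MaSt,Po}. It does show that $A_m$, divided by $m^{1/6}\exp(\frac32a_1(2\theta)^{2/3}m^{1/3})$, converges to a positive limit. An asymptotic equivalence for all $d$ would therefore follow from the convergence of $A_m\delta_m^2/\rho_m$, and one may ask whether a sharper form of Lemma~\ref{gradient} yields this. It would also be worth finding similar gradient estimates for the recurrences of relaxed and compacted trees in \cite{ElFaWa}.

{\small
\begin{thebibliography}{99}
\bibitem{ChFuLiWaYu} Y.-S. Chang, M. Fuchs, H. Liu, M. Wallner, G.-R. Yu (2024). Enumerative and distributional results for $d$-combining tree-child networks, {\it Adv. in Appl. Math.}, {\bf 157}, Article 102704; arXiv:2209.03850.
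\bibitem{ElFaWa} A. Elvey Price, W. Fang, M. Wallner (2021). Compacted binary trees admit a stretched exponential, {\it J. Combin. Theory Ser. A}, {\bf 177}, Article 105306.
\bibitem{FuYuZh} M. Fuchs, G.-R. Yu, L. Zhang (2021). On the asymptotic growth of the number of tree-child networks, {\it European J. Combin.}, {\bf 93}, Article 103278.
\bibitem{Kah} A. B. Kahn (1962). Topological sorting of large networks, {\it Comm. ACM}, {\bf 5}, 558--562.
\bibitem{Kap} S. Kaplan (1963). On the growth of solutions of quasi-linear parabolic equations, {\it Comm. Pure Appl. Math.}, {\bf 16}, 305--330.
\bibitem{LiYa} P. Li and S.-T. Yau (1986). On the parabolic kernel of the Schr\"odinger operator, {\it Acta Math.}, {\bf 156}, 153--201.
\bibitem{MaSt} V. J. Maci\'a and B. Stufler (2026). Full asymptotic enumeration of tree-child networks via an Airy semigroup, arXiv:2612.06641.
\bibitem{McSeWe} C. McDiarmid, C. Semple, D. Welsh (2015). Counting phylogenetic networks, {\it Ann. Comb.}, {\bf 19}, 205--224.
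\bibitem{Ol} F. W. J. Olver, D. W. Lozier, R. F. Boisvert, C. W. Clark (eds.). {\it NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.
\bibitem{Po} M. Pons Viver (2026). Counting tree-child and reticulation visible networks, arXiv:2611.32460.
\end{thebibliography}
}
\end{document}
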